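\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Hypothesis}[thm]{Hypothesis}
\newtheorem{Example}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\overline{k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
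\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Forced zeros of $L$-functions]{The zeros of $L$-functions forced by derived category invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any action of a finite group on a projective variety over a finite field, the equivariant hypercohomology complex determines a factor of each mod $p$ $L$-polynomial. When the cohomology lies in two degrees, we show that no larger factor is forced, and we identify the ideal generated by the unit root polynomials of the quotient varieties with a Fitting ideal of group cohomology.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group $G$ acts on a variety over a finite field $k$ of characteristic $p$, the hypercohomology of the variety is an object of a derived category of $G$-modules, and Frobenius has to respect this object. One may ask how much of the $L$-function is prescribed in this way. Cassou-Nogu\`es, Chinburg, Erez and Taylor \cite{CCET} obtained one zero modulo $p$ from such invariants, for a restricted class of groups and varieties. In this paper we obtain a whole factor, for every group and every projective variety. For varieties with two cohomology groups we prove that this factor is the largest possible, and we solve the corresponding $p$-adic problem.

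We first recall the main result of \cite{CCET}, which is Theorem 3.6 there together with Corollaries 3.7--3.9. It concerns a tame action of $G$ on a smooth projective $n$-dimensional variety $X$ over $\K$, with compatible models $X_0$ and $Y_0$ over $k$ of $X$ and $Y=X/G$. One assumes that $H^i(\O_X)=0$ for $i\ne 0,n$, that a Sylow $p$-subgroup $C$ of $G$ is cyclic and non-trivial, and that $H^n(G,\K)$ and $H^{n+1}(G,\K)$ are non-zero. A comparison of two extension classes then gives a constant $\mu(X,G)\in k^*$. It is an eigenvalue of Frobenius on $H^n(\O_{Y_0})$ if $n$ is odd, and on $H^n(\O_{X_0})$ if $n$ is even.

In Section 2 we drop these assumptions, including smoothness and tameness. Frobenius acts on $G$ through an automorphism $\phi$. Exactly one indecomposable summand of $R\Gamma(X,\O_X)$ has cohomology in degree $0$, and we call it the core. Theorem \ref{thm:core} says that $\phi$ and the isomorphism class of the core determine a factor of the mod $p$ $L$-polynomial, in every degree and for all coefficients.

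In Section 3 we assume that the action is tame and that the cohomology lies in degrees $0$ and $n$, while $G$ remains arbitrary. The factor then depends only on $G$, $\phi$, $n$ and the coefficients. Our first main result, Theorem \ref{thm:modp}, is that it is the greatest common divisor of the $L$-polynomials of all such $X$, over every sufficiently large $k$. For trivial coefficients this reads
\[
\gcd_X\ \det(1-TF\mid H^n(\O_{Y_0}))=\det(1-T\phi_*\mid H^n(G,\Fp)).
\]
The greatest common divisor is attained by two smooth varieties with free actions and isomorphic hypercohomology complexes.

Our second main result, Theorem \ref{thm:padic}, concerns the unit root polynomials $U(Y_0,T)=\det(1-TF\mid H^n_{et}(Y,\mathbb Q_p))$. For smooth $Y_0$ their zeros are true zeros or poles of the zeta function, whereas the zeros found in \cite{CCET} may cancel. We prove, again for all large $k$, the equality of ideals
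\[
\sum_X\ U(Y_0,T)\,\Z_p[T]=\mathrm{Fitt}_{\Z_p[T]}\,H^{n+1}(G,\Z_p),
\]
where $T$ acts on the right by $\phi_*^{-1}$. In the situation of \cite{CCET} we deduce a formula for $\mu(X,G)$ and a congruence modulo $\#C$ in place of $p$ (Corollary \ref{cor:cyclic}). The divisibilities and congruences hold over every finite field. Their optimality is proved only for large fields and for two cohomology groups.

Optimality rests on a realization statement, proved in Section 4. Up to a projective summand, every Frobenius action which is compatible with the extension class occurs, to any given $p$-adic precision, on a smooth variety with a free action. We prove this by finding elementary matrices over $\Z_p[G]$ in the monodromy of Serre's invariant complete intersections \cite{Serre}. Section 5 contains examples.

Several ingredients have antecedents. For curves, the description of $p$-rank representations by syzygies and projective modules goes back to Nakajima, Borne and Stalder (see \cite{Borne,Stalder}), and Cais and Ulmer \cite{CU} study the constraints imposed by an \'etale $\Z/p$-cover. Degenerations were used by Koblitz \cite{Kob} to study Hasse--Witt matrices of complete intersections, and by Ekedahl \cite{Ek} to compute the $p$-adic monodromy of curves. Our production of elementary matrices is analogous to that of Grunewald and Lubotzky \cite{GL} for automorphisms of free groups acting on relation modules. The parity conditions in Section 4 guard against a phenomenon in characteristic $2$ observed for plane curves in \cite{CEZ}.

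\section{Varieties with arbitrary cohomology}

Let $\K$ be an algebraic closure of $\Fp$, and let $k\subset\K$ be a finite field of order $q$. We fix a finite group $G$ of order divisible by $p$ and an automorphism $\phi$ of $G$.

If $M$ is a $G$-module or a complex of $G$-modules, let $M^\phi$ be its restriction along $\phi$. A \emph{$\phi$-endomorphism} of $M$ is a morphism $\Phi:M\to M^\phi$. For modules this is a linear map with $\Phi(gx)=\phi(g)\Phi(x)$. It acts on $H^i(G,M)$ by transport of structure. We write $\phi_*$ for the map so induced by the identity of a trivial module; on $H^1$ it is $\chi\mapsto\chi\circ\phi^{-1}$.

\begin{Definition}
A \emph{$(G,\phi)$-variety} over $k$ is a reduced, geometrically connected, projective $k$-scheme $X_0$ with a right action of $G$ on $X=\K\otimes_kX_0$ over $\K$, such that the $\K$-linear Frobenius endomorphism $\Fr$ of $X$ satisfies $\Fr\circ\phi(g)=g\circ\Fr$ for $g\in G$. The action is \emph{tame} if all stabilizers have order prime to $p$.
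\end{Definition}

The quotient $Y=X/G$ inherits a model $Y_0$. In the situation of \cite[Hypothesis 3.1]{CCET}, a lift of Frobenius to $\mathrm{Gal}(X/Y_0)$ defines such an $X_0$ for a suitable $\phi$.

Put $K=R\Gamma(X,\O_X)$, an object of the bounded derived category of finitely generated $\K[G]$-modules. Then $F=\Fr^*$ is a $\phi$-endomorphism of $K$. On $H^i(\O_X)$ it is the $\K$-linear extension of the $q$-th power map of $H^i(\O_{X_0})$.

By a \emph{coefficient module} we mean a finite $\Fp[G]$-module $V$ with a $\phi$-automorphism $\Phi_V$. We set
\[
P_i(X,V,T)=\det\bigl(1-T(F\otimes\Phi_V)\mid H^i(G,K\otimes V)\bigr).
\]
For $V=\Fp[G]$ and $\Phi_V=\phi$ this is $\det(1-TF\mid H^i(\O_{X_0}))$. For $V=\Fp$, $\Phi_V=1$ and a tame action it is $\det(1-TF\mid H^i(\O_{Y_0}))$. By the congruence formula \cite{Katz}, the products $\prod_iP_i^{(-1)^{i+1}}$ in these two cases are the zeta functions of $X_0$ and $Y_0$ modulo $p$. For a tame action and general $V$ the product is the mod $p$ Artin $L$-function of $V$ \cite[Fonctions $L$ mod $\ell^n$]{SGA}.

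\begin{Definition}
The Krull--Schmidt theorem holds in our derived category, and $H^0(K)=\K$. So in a decomposition of $K$ into indecomposables exactly one summand $K_0$ has $H^0\neq0$, and $K_0$ is unique up to isomorphism. We call it the \emph{core} of $K$.
\end{Definition}

\begin{thm}\label{thm:core}
Let $X$ be any $(G,\phi)$-variety. Its core has a $\phi$-endomorphism $\theta$ which is the identity on $H^0$. For all $i$ and $V$, the polynomial
\[
D_i(K_0,V,T)=\det\bigl(1-T(\theta\otimes\Phi_V)\mid H^i(G,K_0\otimes V)\bigr)
\]
is independent of the choice of $\theta$ and divides $P_i(X,V,T)$. If $\phi^r=1$ and $\Phi_V^r=1$, its zeros are $r$-th roots of unity.
\end{thm}

\begin{proof}
Let $e$ be a projector of $K$ onto $K_0$. Then $eFe$ is one choice of $\theta$. Take $r\geq 1$ as in the statement, and let $\cE_j$ be the space of $\phi^j$-endomorphisms of $K$. The finite-dimensional algebra $\cE=\bigoplus_{j\in\Z/r}\cE_j$ acts on $H=H^i(G,K\otimes V)$, with $x\in \cE_j$ acting through $x\otimes\Phi_V^j$, and $eH=H^i(G,K_0\otimes V)$.

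Let $J$ be the ideal of $e\cE e$ spanned by the homogeneous elements which vanish on $H^0$. The $r$-th power of such an element is a non-unit of the local ring $e\cE_0e$, so it is nilpotent. The image of $J$ in a simple quotient of $e\cE e$ is therefore an ideal consisting of matrices of trace zero. Hence $J$ kills every simple $e\cE e$-module. Note that $J$ contains $e\cE(1-e)\cE e$, since $1-e$ vanishes on $H^0$. It also contains $\theta-eFe$ and $\theta^r-e$, for any choice of $\theta$.

Let $S$ be a composition factor of the $\cE$-module $H$ with $eS\ne0$. Then $S=\cE eS$, and $eS$ is a simple $e\cE e$-module. Thus
\[
e\cE(1-e)S=e\cE(1-e)\cE eS\subset JeS=0 .
\]
So the submodule $\cE(1-e)S$ is proper, hence zero, and $S=eS$. It follows that $F$, $eFe$ and $\theta$ act in the same way on $S$, and that $\theta^r$ acts as $1$. Therefore $D_i$ is the product of the polynomials $\det(1-TF\mid S)$ over the composition factors with $eS\neq0$, while $P_i$ is the product over all composition factors.
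\end{proof}

\begin{Remark}\label{rem:perfect}
If the action is tame, a Sylow $p$-subgroup acts freely and $K$ is perfect \cite{Nak}. Since $\K$ is not a perfect complex, $K_0$ then has cohomology in some degree $i>0$, and $D_i(K_0,\Fp[G],T)$ is not constant.

For any action, Fitting's lemma gives $K=K_s\oplus K_\eta$ with $F^r$ invertible on $K_s$ and nilpotent on $K_\eta$. The Artin--Schreier sequence shows that $\K\otimes R\Gamma_{et}(X,\Fp)\to K_s$ is a quasi-isomorphism. So the \'etale and coherent complexes have the same core; compare \cite[Theorem 2.9]{CCET}.
\end{Remark}

\section{The exact constraints for two cohomology groups}

We fix an integer $n\ge1$ and consider $(G,\phi)$-varieties of the following kind.

\begin{Hypothesis}\label{hyp}
The action is tame, and $H^i(\O_X)=0$ for $i\notin\{0,n\}$.
\end{Hypothesis}

Let $\Lambda=\Z_p[G]$. A \emph{lattice} is a $\Lambda$-module which is free of finite rank over $\Z_p$. Lattices satisfy the Krull--Schmidt theorem, and $\Ext^i_\Lambda(M,I)=0$ for $i>0$ if $M$ is a lattice and $I$ is a projective lattice. We say that a lattice $M$ has \emph{type $n$} if there is an exact sequence
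\begin{equation}\label{eq:type}
0\to\Z_p\to I^0\to\cdots\to I^n\to M\to0
\end{equation}
with projective lattices $I^j$. Let $\gamma\in\Ext^{n+1}_\Lambda(M,\Z_p)$ be its class. Dimension shifting in the first variable shows that $\gamma$ generates this group. Dimension shifting in the second shows that an endomorphism of $M$ kills $\gamma$ if and only if it factors through a projective module.

\begin{Definition}
A $\phi$-automorphism $\Phi$ of a lattice of type $n$ is \emph{admissible} if $\Phi^*(\gamma^\phi)=\gamma$. This does not depend on the generator $\gamma$.
\end{Definition}

The $\Z_p$-dual of a minimal projective resolution of $\Z_p$ gives a sequence (\ref{eq:type}) whose terms we denote by $I^j_{\min}$ and $\Omega$. Neither $\Omega$ nor $\K\otimes\Omega$ has a non-zero projective summand. By the uniqueness of minimal resolutions, $I^\bullet_{\min}$ has a $\phi$-automorphism which is the identity on $\Z_p$. It induces an admissible automorphism $\Phi_\Omega$ of $\Omega$.

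\begin{lemma}\label{lem:two}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item[a.] The core of $K$ is $\K\otimes I^\bullet_{\min}$, and its complement is a projective module placed in degree $n$.
\item[b.] $M_X=H^n_{et}(X,\Z_p)$ is a lattice of type $n$, on which $F$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
A perfect complex over a group algebra over a field, with cohomology in $[0,n]$, is represented by a complex of projectives in these degrees, because projectives are injective. So $K$ is the beginning of an injective resolution of $\K$. Up to homotopy it is the sum of the minimal one and a projective module in degree $n$. A summand of $\K\otimes I^\bullet_{\min}$ with $H^0=0$ would give a projective summand of $\K\otimes\Omega$. This proves (a).

By tameness, $R\Gamma_{et}(X,\Z_p)$ is a perfect complex of $\Lambda$-modules (see \cite[Rapport, \S4]{SGA} and \cite[Lemma 2.8]{CCET}). By the Artin--Schreier sequence, its reduction modulo $p$ has cohomology only in degrees $0$ and $n$. A minimal representative therefore lies in degrees $[0,n]$, and by universal coefficients it gives a sequence (\ref{eq:type}) with $M=M_X$ torsion free. Finally $F$ is a $\phi$-automorphism of this complex which is the identity on $H^0$.
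\end{proof}

Let $\cX_n(k)$ be the class of $(G,\phi)$-varieties over $k$ for which $X$ is a smooth complete intersection of dimension $n$, the action is free, and $F$ is bijective on $H^n(\O_X)$. These varieties satisfy Hypothesis \ref{hyp}, and $H^n(\O_X)=\K\otimes M_X$.

For $x\in M$ and $\lambda\in\Hom_\Lambda(M,\Lambda)$ with $\lambda(x)=0$, let $t(\lambda,x)$ be the automorphism $z\mapsto z+\lambda(z)x$ of $M$. Given $(\lambda_0,v_0)$ with $\lambda_0(v_0)=1$, the \emph{elementary group} $E$ of this pair is the group generated by all the $t(\lambda_0,x)$ and $t(\lambda,v_0)$. Our converse theorems depend on the next two results, which are proved in Section 4.

\begin{prop}\label{prop:mono}
There are lattices $M$ of arbitrarily large rank, each having a sequence (\ref{eq:type}) with free $I^j$ and a pair $(\lambda_0,v_0)$ as above, with the following property. Let $m\geq1$. For every sufficiently large $k$ there is an admissible automorphism $\Phi_k$ of $M$ such that, for each $w\in E$, there are $X\in\cX_n(k)$ and an isomorphism $M_X\cong M$ under which $F\equiv\Phi_kw$ modulo $p^m$.
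\end{prop}

\begin{prop}\label{prop:real}
Let $\Phi_0$ be an admissible automorphism of a lattice $M_0$ of type $n$. Let $m\ge1$, and let $\Sigma$ be a finite subgroup of $\K^*$. For every sufficiently large $k$ there are $X_1,X_2\in\cX_n(k)$, a projective lattice $Q$ and $\phi$-automorphisms $\Psi_1,\Psi_2$ of $Q$ such that:
\begin{enumerate}
\item[a.] for $\nu=1,2$ there is an isomorphism $M_{X_\nu}\cong M_0\oplus Q$ under which $F\equiv\Phi_0\oplus\Psi_\nu$ modulo $p^m$;
\item[b.] the ratio of an eigenvalue of $\Psi_1$ on $\K\otimes Q$ to an eigenvalue of $\Psi_2$ never lies in $\Sigma$.
\end{enumerate}
\end{prop}

For a coefficient module $V$ put
\[
D(V,T)=\det\bigl(1-T(\Phi_\Omega\otimes\Phi_V)\mid(\Omega\otimes V)_G\bigr)\in\Fp[T].
\]
Thus $D(\Fp[G],T)=\det(1-T\Phi_\Omega\mid\Omega/p)$. If $V$ is a semisimple $G$-module, then $(I^\bullet_{\min}\otimes V)^G$ has zero differentials, and so does its continuation to higher degrees. In that case $D(V,T)=\det(1-T\Phi_V\mid H^n(G,V))$.

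\begin{thm}\label{thm:modp}
For every $k$ and every $X$ satisfying Hypothesis \ref{hyp}, $D(V,T)$ divides $P_n(X,V,T)$. For every sufficiently large $k$ there are $X_1,X_2\in\cX_n(k)$ such that $R\Gamma(X_1,\O_{X_1})\cong R\Gamma(X_2,\O_{X_2})$ in the derived category of $\K[G]$-modules and
\[
\gcd\bigl(P_n(X_1,V,T),\,P_n(X_2,V,T)\bigr)=D(V,T).
\]
\end{thm}

\begin{proof}
On projective modules, the trace element $\Tr=\sum_{g\in G}g$ identifies coinvariants with invariants. Hence $H^n(G,L\otimes V)=(H^n(L)\otimes V)_G$ for $L=K$ and $L=K_0$, compatibly with $\phi$-endomorphisms. The first assertion now follows from Theorem \ref{thm:core} and Lemma \ref{lem:two}.

Apply Proposition \ref{prop:real} to $(\Omega,\Phi_\Omega)$, with $m=1$ and with $\Sigma$ containing the eigenvalues of $\Phi_V$. Both complexes are isomorphic to $K_0\oplus(\K\otimes Q)[-n]$, and
\[
P_n(X_\nu,V,T)=D(V,T)\cdot\det\bigl(1-T(\Psi_\nu\otimes\Phi_V)\mid(Q\otimes V)_G\bigr).
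\]
The reciprocal zeros of the last factor are eigenvalues of $\Psi_\nu$ multiplied by elements of $\Sigma$. By (b), the factors for $\nu=1$ and $\nu=2$ are coprime.
\end{proof}

We turn to $p$-adic statements. Put
\[
U(X_0,T)=\det(1-TF\mid M_X),\qquad U(Y_0,T)=\det(1-TF\mid M_X^G).
\]
These are the polynomials of Frobenius on $H^n_{et}(X,\mathbb Q_p)$ and $H^n_{et}(Y,\mathbb Q_p)$. For a smooth projective variety, this polynomial is the unit root factor of the Weil polynomial of weight $n$ \cite[II.5]{Ill}, \cite{KM}. Its zeros are then zeros of the zeta function if $n$ is odd, and poles if $n$ is even.

Let $T$ act on the finite group $H^{n+1}(G,\Z_p)$ by $\phi_*^{-1}$, and let $\mathfrak f\subset\Z_p[T]$ be the initial Fitting ideal of the resulting $\Z_p[T]$-module.

\begin{thm}\label{thm:padic}
For every $k$ and every $X$ satisfying Hypothesis \ref{hyp}, $U(Y_0,T)$ lies in $\mathfrak f$. For every sufficiently large $k$, the polynomials $U(Y_0,T)$ with $X\in\cX_n(k)$ generate $\mathfrak f$.
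\end{thm}

\begin{proof}
Let $\Phi$ be an admissible automorphism of a lattice $M$ of type $n$. The product with $\gamma$ is an isomorphism $M^G/\Tr\,M\to H^{n+1}(G,\Z_p)$ which carries $\Phi$ to $\phi_*$. Choose a basis of $M^G$, and an endomorphism $\iota$ of $M^G$ with image $\Tr\,M$. Then the block matrix
\begin{equation}\label{eq:pres}
\bigl(\,1-T\Phi|_{M^G}\ \big|\ \iota\,\bigr)
\end{equation}
presents $H^{n+1}(G,\Z_p)$ over $\Z_p[T]$, so its maximal minors generate $\mathfrak f$. Taking $M=M_X$ proves the first assertion.

Let $\mathfrak a\subset\mathfrak f$ be the ideal generated by the $U(Y_0,T)$ with $X\in\cX_n(k)$. Since $\det\iota\in\mathfrak f$, we can choose $m$ with $p^m\in p\mathfrak f$. Apply Proposition \ref{prop:real} to any admissible automorphism $\Phi$ of $\Omega$. The polynomials $\det(1-T\Psi_\nu\mid Q^G)$ are coprime modulo $p$, so they generate the unit ideal modulo $p^m$. Hence
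\begin{equation}\label{eq:member}
\det(1-T\Phi\mid\Omega^G)\in\mathfrak a+(p^m)\quad\text{for all large }k.
\end{equation}

Now take $(M,\Phi)=(\Omega,\Phi_\Omega)$ in (\ref{eq:pres}). Every $\Z_p$-linear map $\Omega^G\to\Tr\,\Omega$ is the restriction of $\Tr\circ\psi$ for some $\psi\in\mathrm{End}_{\Z_p}(\Omega)$, because $\Omega^G$ is a $\Z_p$-summand. It is thus the restriction of $u=\sum_gg\psi g^{-1}$, which factors through a projective module. As $\Omega$ has no projective summand, Fitting's lemma shows that $u$ is topologically nilpotent. So $(1+u)\Phi_\Omega$ is an admissible automorphism. By (\ref{eq:member}), for large $k$ we have
\[
\det(1-T\Phi_\Omega-T\iota\beta\mid\Omega^G)\in\mathfrak a+(p^m)
\]
for each of the finitely many matrices $\beta$ with entries in $\{0,1\}$.

By multilinearity in the columns, each maximal minor of (\ref{eq:pres}), multiplied by a power of $T$, is an alternating sum of these determinants. The generators of $\mathfrak a$ have constant term $1$, so $T$ is invertible modulo $\mathfrak a$. Therefore $\mathfrak f\subset\mathfrak a+p\mathfrak f$. Their leading coefficients are units, so $\mathfrak f/\mathfrak a$ is finitely generated over $\Z_p$. Nakayama's lemma gives $\mathfrak f=\mathfrak a$.
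\end{proof}

Suppose now that a Sylow $p$-subgroup $C$ is cyclic. After composition with an inner automorphism, $\phi^{-1}$ preserves $C$ and acts on it by $x\mapsto x^a$ for some $a\in(\Z/\#C)^*$. Put $j=\lfloor n/2\rfloor+1$, so that $2j-1\in\{n,n+1\}$.

\begin{cor}\label{cor:cyclic}
Assume Hypothesis \ref{hyp}, and that $C$ is cyclic and $H^{2j-1}(G,\Fp)\ne0$.
\begin{enumerate}
\item[a.] If $n$ is odd, then $\mathfrak f=(\#C,\,1-a^jT)$. In particular $U(Y_0,a^{-j})\equiv0$ modulo $\#C$, and no larger power of $p$ works for all $k$ and $X$.
\item[b.] If $n$ is even, then $U(X_0,a^{-j})\equiv0$ modulo $\#C$.
\item[c.] Under \cite[Hypothesis 3.1]{CCET}, $\mu(X,G)$ is the image of $a^j$ in $\Fp^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Restriction makes $H^*(G,\Z_p)$ a direct summand of $H^*(C,\Z_p)$. So $H^{2j-1}(G,\Z_p)=0$, and our assumption forces $H^{2j}(G,\Z_p)\neq0$. This group therefore equals $H^{2j}(C,\Z_p)\cong\Z/\#C$, on which $\phi_*$ acts by $a^j$. Theorem \ref{thm:padic} gives (a).

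If $n$ is even, the product with $\gamma$ maps $(M_X/\#C)^G$ onto $H^{n+1}(G,\Z/\#C)\cong H^{2j}(G,\Z_p)$. So this group is an $F$-equivariant quotient of a sublattice of finite index in $M_X$, which gives (b).

By \cite[Corollary 3.8]{CCET}, $\mu(X,G)$ is the eigenvalue of $F$ on the kernel of $H^n(\O_Y)\to H^n(\O_X)^G$ if $n$ is odd, and on the cokernel if $n$ is even. The Hochschild--Serre spectral sequence identifies these spaces with $H^n(G,\K)$ and $H^{n+1}(G,\K)$, and $F$ with $\phi_*$. In both cases we obtain $H^{2j-1}(G,\K)$, on which $\phi_*$ acts by $a^j$.
\end{proof}

\section{Proof of Propositions \ref{prop:mono} and \ref{prop:real}}

We construct a family of complete intersections which contains unions of linear spaces. The cohomology of these unions is combinatorial. Degenerating them further produces reflections in the monodromy group, and we show that the reflections generate the elementary group.

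\subsection{Invariant complete intersections}

Put
\[
h=2n+4,\qquad W=\Fp[G]^h\oplus\Fp,\qquad N=h\cdot\#G,\qquad c=N-n .
\]
Then $N$ is even and $c>n+3$. Let $\PP=\PP^N_{\K}$ have $\K\otimes W$ as its space of linear forms. Fix an even integer $d\ge n+2$. Let $\cS$ be the affine space of $c$-tuples $f=(f_1,\dots,f_c)$ of $G$-invariant forms of degree $d\cdot\#G$. Let $X_f\subset\PP$ be the zero scheme of $f$, and $\pi$ the projection of the universal zero scheme to $\cS$.

As in \cite{Serre}, the general $X_f$ is smooth of dimension $n$ with a free action. Indeed, products of norms $\prod_gg\ell$ of linear forms have no common zero. So the general $X_f$ misses the locus of non-trivial stabilizers, whose codimension is at least $h>n$. At a point outside this locus such products span the $1$-jets, as one sees by taking one of the forms $\ell$ to vanish at the point and nowhere else on its orbit. Being singular at such a point is thus a condition of codimension $N+1$ on $f$.

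Let $R=\Z/p^m$ and $\cH_m=R^n\pi_*R$. Let $\cU\subset\cS$ be the open set where $\dim X_f=n$ and the $p$-th power map on $H^n(\O_{X_f})$ is bijective. On $\cU$, the sheaf $\cH_1$ consists of the fixed vectors of an invertible $p$-linear operator on a vector bundle, so it is locally constant. The fibres have cohomology only in degrees $0$ and $n$, so the sequences $0\to\cH_{m-1}\to\cH_m\to\cH_1\to0$ are exact on $\cU$. Hence every $\cH_m$ is locally constant on $\cU$.

Let $A$ be the disjoint union of $c$ free $G$-sets $A_1,\dots,A_c$, each with $d$ orbits. A \emph{cell} is a subset $\sigma\subset A$ which meets every $A_i$, and its dimension is $\#\sigma-c$. The cells are the faces of the product of the simplices with vertex sets $A_i$. A cell of dimension less than $c$ meets some $A_i$ in a single element. Hence:
\begin{equation}\label{eq:free}
\text{if cells $\sigma$ and $g\sigma$ lie in one cell of dimension $\le n+3$, then $g=1$.}
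\end{equation}
Orient the cells, $G$-invariantly in dimensions $\le n+3$, and write $[\tau:\sigma]$ for the incidence numbers. Let $(I^\bullet,\partial)$ be the cellular cochain complex with coefficients in $\Z_p$, and put
\[
M=I^n/\partial I^{n-1}.
\]
Since a product of simplices is contractible, $\partial$ embeds $M$ in $I^{n+1}$, and we have a sequence (\ref{eq:type}) with free $I^j$. The classes $\sigma^*$ dual to the $n$-cells span $M$ over $\Z_p$. For an $(n+1)$-cell $\tau$ define
\[
\ev_\tau:M\to\Lambda,\qquad \ev_\tau(z)=\sum_{g\in G}(\partial z)(g\tau)\,g .
\]
These maps span $\Hom_\Lambda(M,\Lambda)\cong\Hom_{\Z_p}(M,\Z_p)$ over $\Z_p$, because every $n$-cycle is a boundary. For a facet $\sigma$ of $\tau$ put $\delta_{\tau,\sigma}=[\tau:\sigma]\sigma^*$. By (\ref{eq:free}) we have $\ev_\tau(\delta_{\tau,\sigma})=1$.

Let $\cA$ be the affine space of families $\ell=(\ell_a)_{a\in A}$ of linear forms with $\ell_{ga}=g\ell_a$. It maps to $\cS$ by $f_i=\prod_{a\in A_i}\ell_a$. Let $L_\sigma$ be the common zero locus of the $\ell_a$ with $a\in\sigma$. An $(n+1)$-cell $\tau$ has $N+1$ elements. Let $\det_\tau$ be the determinant of the corresponding forms, and $Z_\tau\subset\cA$ its zero locus.

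\begin{lemma}\label{lem:position}
\begin{enumerate}
\item[a.] Let $\sigma$ be a subset of an $(n+2)$-cell. The locus in $\cA$ where $(\ell_a)_{a\in\sigma}$ is linearly dependent has codimension at least $1$ if $\#\sigma=N+1$, and at least $2$ if $\#\sigma\le N$.
\item[b.] Each $Z_\tau$ is an irreducible hypersurface, and $Z_\tau=Z_{\tau'}$ if and only if $\tau'\in G\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $s$ of orbits which meet $\sigma$ more than once is at most $n+2$. The forms in these orbits give a map $\K[G]^s\to\K[G]^h$, which is split injective if it is injective modulo the radical. Modulo the radical it consists of generic matrices of size $s\epsilon\times h\epsilon$, one for each simple module, of dimension $\epsilon$. These have full rank outside codimension $(h-s)\epsilon+1\geq2$. The remaining forms indexed by $\sigma$ vary freely and independently in a space of dimension $N+1$. This gives (a).

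Choose $e\in\tau$ which is the only element of $\tau$ in its set $A_i$. Then $\det_\tau$ is linear in $\ell_e$, and by (a) its coefficients have no common factor. So it is irreducible. Suppose $Z_\tau=Z_{\tau'}$. Then $\det_{\tau'}$ is proportional to $\det_\tau$, so $\tau'$ meets $Ge$ exactly once, and after a translation $e\in\tau'$. Comparing the two linear functions of $\ell_e$, we see that $\tau\setminus e$ and $\tau'\setminus e$ cut out the same point for general $\ell$. If $x\in\tau'\setminus\tau$, the forms indexed by $(\tau\setminus e)\cup x$ are then always dependent, contrary to (a). So $\tau'=\tau$. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:nerve}
The pullback of $\cH_m$ to $\cA$ is the subsheaf of the constant sheaf $M/p^m$ whose stalk at $\ell$ is the intersection of the kernels of the $\ev_\tau$ with $\ell\in Z_\tau$. The open set $\cA^\circ=\cA\setminus\bigcup Z_\tau$ maps into $\cU$.
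\end{lemma}

\begin{proof}
On the zero scheme over $\cA$, the constant sheaf $R$ has the resolution
\begin{equation}\label{eq:res}
\bigoplus_{\dim\sigma=0}R_{L_\sigma}\to\bigoplus_{\dim\sigma=1}R_{L_\sigma}\to\cdots,
\end{equation}
since the stalk of this complex at a point $y$ is the cochain complex of the closed cell $\{a:\ell_a(y)=0\}$. The fibres of $L_\sigma$ are projective spaces or empty, so they have no higher cohomology with coefficients in $R$. They are non-empty if $\dim\sigma\le n$. For an $(n+1)$-cell $\tau$ they are non-empty exactly over $Z_\tau$. The first assertion follows by proper base change.

For $\ell\in\cA^\circ$ the scheme $X_\ell$ has dimension $n$. If $\varepsilon\in K_0(\PP)$ is the class of a hyperplane, then
\[
[\O_{X_\ell}]=\prod_i\bigl(1-(1-\varepsilon)^{\#A_i}\bigr)=\sum_\sigma(-1)^{\dim\sigma}\varepsilon^{\#\sigma}.
\]
So $\chi(\O_{X_\ell})=\sum_{\dim\sigma\le n}(-1)^{\dim\sigma}$, and $\dim H^n(\O_{X_\ell})=\mathrm{rank}\,M=\dim H^n_{et}(X_\ell,\Fp)$. This means that Frobenius is bijective on $H^n(\O_{X_\ell})$.
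\end{proof}

In particular $\cU$ is non-empty. By Serre duality the rank of $M$ tends to infinity with $d$. Let $\cW\subset\mathrm{Aut}_\Lambda(M)$ be the image of $\pi_1(\cU)$ acting on $\varprojlim\cH_m$, for a base point in $\cA^\circ$. This closed subgroup does not depend on the base point, because the $\cH_m$ are constant on the connected scheme $\cA^\circ$.

\subsection{Reflections}

Two $n$-cells are \emph{adjacent} if their intersection is an $(n-1)$-cell. A \emph{root} of an $(n+1)$-cell $\tau$ is an element $r=\delta_{\tau,\sigma}+\delta_{\tau,\sigma'}$, where $\sigma$ and $\sigma'$ are adjacent facets of $\tau$.

\begin{lemma}\label{lem:refl}
For every root $r$ of $\tau$, the map $s_{\tau,r}:z\mapsto z-\ev_\tau(z)\,r$ lies in $\cW$.
\end{lemma}

\begin{proof}
It suffices to prove this modulo each $p^m$. Write $\sigma=\rho\cup a$ and $\sigma'=\rho\cup b$, where $\rho$ is an $(n-1)$-cell, $a\in A_i$ and $b\in A_j$. Choose $i_0$ such that $\tau\cap A_{i_0}$ is a single element $e$. Then $i_0\ne i,j$ and $e\in\rho$.

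Let $\ell^0$ be a general point of $Z_\tau$. By Lemma \ref{lem:position}, it lies on $Z_{\tau'}$ only for $\tau'\in G\tau$, and any $N$ forms indexed by elements of one $(n+1)$-cell are independent at $\ell^0$. So at $\ell^0$ the locus $L_\tau$ is a point $o$ on the line $L_\rho$. No $\ell_x$ with $x\notin\tau$ vanishes at $o$, since otherwise $\sigma\cup x\in G\tau$, contrary to (\ref{eq:free}).

Let $B$ be the spectrum of the henselian local ring of $\cA\times\mathbb A^2$ at $(\ell^0,0,0)$, with coordinates $t_1,t_2$ on $\mathbb A^2$. Let $\omega$ be a geometric generic point of the locus $t_1=t_2=0$ in $B$. We construct a family over $B$ whose monodromy exchanges the points $L_\sigma$ and $L_{\sigma'}$ of the fibre at $\omega$.

\emph{The family.} Put $\eta_l=\prod_{x\in\rho\cap A_l}\ell_x$, so that $\eta_{i_0}=\ell_e$ and $\deg\eta_l\le n$. Let $u_l$ be the product of $\prod_{g\ne1}\ell_{ge}$ with a power of a fixed linear form not vanishing at $o$, chosen so that $u_l\eta_l$ has degree $d\cdot\#G$. Then $u_l(o)\ne0$, and the invariant form $\xi_l=\sum_gg(u_l\eta_l)$ is congruent to $u_l\eta_l$ modulo $\eta_{i_0}$.

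Start from $f_l=\prod_{x\in A_l}\ell_x$. If $i\ne j$, add $t_1\xi_j$ to $f_i$ and $t_2\xi_i$ to $f_j$. If $i=j$, subtract $t_1t_2\xi_i$ from $f_i$. This defines a map $B\to\cS$. In both cases $f=\Theta\eta$ for a $c\times c$ matrix $\Theta$ of forms whose row $i_0$ vanishes off the diagonal. Expanding along that row gives
\[
\Delta:=\det\Theta=\prod_{x\notin\rho}\ell_x-t_1t_2\,u,\qquad\text{with }u(o)\ne0 .
\]

\emph{Classes attached to points.} Let $S$ be the divisor $\Delta=0$ in the $\PP^1$-bundle $L_\rho$ over $B$. It is finite and flat over $B$. The cells contained in $\rho$ give a resolution like (\ref{eq:res}) of the constant sheaf on the zero locus $X_\eta$ of $\eta$. Its last term gives a morphism $R_{L_\rho}[1-n]\to R_{X_\eta}$ in the derived category. By Cramer's rule, $X_\eta$ and $X_f$ coincide where $\Delta\ne0$. Restricting to this open set and extending by zero, we obtain the second of the morphisms
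\[
R_S[-n]\to R_{L_\rho\setminus S}[1-n]\to R_{X_f},
\]
the first being the boundary map. They induce a map of sheaves $\kappa:\pi_*R_S\to\cH_m$ on $B$.

At $\omega$, the scheme $S$ consists of the distinct points $L_{\rho\cup x}$ with $x\notin\rho$. The complex $R_{L_\rho}\to R_S$, placed in degrees $n-1$ and $n$, is there the subcomplex of (\ref{eq:res}) formed by the cells containing $\rho$. It resolves $R_{L_\rho\setminus S}[1-n]$, and its inclusion represents the second morphism above. So, up to a sign independent of $x$, the map $\kappa$ sends the point $L_{\rho\cup x}$ to $[\rho\cup x:\rho](\rho\cup x)^*$. Now $[\tau:\sigma][\sigma:\rho]=-[\tau:\sigma'][\sigma':\rho]$. Hence, up to a common sign,
\begin{equation}\label{eq:kappa}
\kappa(L_\sigma)=\delta_{\tau,\sigma},\qquad\kappa(L_{\sigma'})=-\delta_{\tau,\sigma'}.
\end{equation}

\emph{The monodromy.} Let $S_o$ be the connected component of $S$ through $o$. It is a local scheme of degree $2$ over $B$, with fibre $\{L_\sigma,L_{\sigma'}\}$ at $\omega$. The forms $\ell_x$ with $x\in\tau$, together with $t_1$ and $t_2$, give part of a regular system of parameters of $\PP\times B$ at $o$. Indeed, those with $x\ne e$ give coordinates on $\PP$, and the form $\ell_e$ can be varied without changing them. So the ring of $S_o$ is the quotient of a regular local ring by $\ell_a\ell_b-u't_1t_2$, where $u'$ is a unit and $\ell_a,\ell_b,t_1,t_2$ are independent parameters. The leading form of this element is irreducible, so $S_o$ is integral.

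Let $B^\circ\subset B$ be the open set which maps to $\cU$ and over which $S_o$ is \'etale. It contains $\omega$. Since $S_o$ is integral, some $w\in\pi_1(B^\circ,\omega)$ exchanges $L_\sigma$ and $L_{\sigma'}$. By (\ref{eq:kappa}), $w\delta_{\tau,\sigma}=-\delta_{\tau,\sigma'}$. On the other hand $w$ fixes the image of $H^0(B,\cH_m)$ in the stalk at $\omega$. This group of sections is the stalk at $\ell^0$, so by Lemma \ref{lem:nerve} its image is $\ker\ev_\tau$. Since $M=\ker\ev_\tau\oplus\Lambda\delta_{\tau,\sigma}$ and $w$ is $\Lambda$-linear, $w$ acts as $s_{\tau,r}$.
\end{proof}

\subsection{Elementary matrices}

Two facets $\tau\setminus a$ and $\tau\setminus b$ of an $(n+1)$-cell are adjacent unless $\{a,b\}=\tau\cap A_i$ for some $i$. The adjacency graph of the facets is thus a triangle, or a complete graph on at least four vertices from which some disjoint edges have been removed. So it is connected, each vertex has at least two neighbours, and it stays connected when one vertex is deleted. The adjacency graph of all $n$-cells is also connected, as it is for any polytope.

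\begin{lemma}\label{lem:trans}
For every $(n+1)$-cell $\tau$ and every $x\in\ker\ev_\tau$ we have $t(\ev_\tau,x)\in\cW$.
\end{lemma}

\begin{proof}
The $x\in\ker\ev_\tau$ with $t(\ev_\tau,x)\in\cW$ form a closed subgroup $M_\tau$, hence a $\Z_p$-submodule. Call an $n$-cell \emph{near} if it is a facet of some $g\tau$, and \emph{far} otherwise. Two distinct cells share at most one facet. Together with (\ref{eq:free}), this gives the following facts.
\begin{enumerate}
\item[(i)] If $\rho\subset g\tau$ is an $(n-1)$-cell and $x\in A\setminus g\tau$, then $\rho\cup x$ is far.
\item[(ii)] An $(n+1)$-cell not in $G\tau$ has at most one near facet.
\item[(iii)] If distinct $(n+1)$-cells $\tau',\tau''$ share a facet $\sigma$, and $\sigma'$ is another facet of $\tau'$, then $\ev_{\tau''}(\sigma^*\pm\sigma'^*)=\pm1$.
\end{enumerate}

\emph{Step 1.} Let $\Gamma$ be the graph whose vertices are the $(n+1)$-cells not in $G\tau$, two being joined when they share a far facet. We claim that $\Gamma$ is connected. First, the vertices containing a given $n$-cell $\sigma$ lie in one component. This is clear if $\sigma$ is far. If $\sigma$ is near, choose a facet $\rho$ of $\sigma$; by (i), vertices $\sigma\cup x$ and $\sigma\cup y$ are both joined to $\rho\cup\{x,y\}$. Second, adjacent $n$-cells $\sigma,\sigma'$ determine the same component. This is clear if $\sigma\cup\sigma'\notin G\tau$. Otherwise take $x\notin\sigma\cup\sigma'$; by (i), $\sigma\cup x$ is joined to $\sigma'\cup x$. The claim follows.

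\emph{Step 2.} Call a root \emph{far} if both its $n$-cells are far. Call a vertex $\tau'$ \emph{good} if $\ev_{\tau'}(x)=\pm1$ for some $x\in M_\tau$. Let $r$ be a far root of a good vertex $\tau'$. Then $\ev_\tau\circ s_{\tau',r}=\ev_\tau$, so conjugation by $s_{\tau',r}$ shows that $M_\tau$ is stable under this reflection. Hence $\pm r=x-s_{\tau',r}x$ lies in $M_\tau$.

If $\tau''$ is joined to $\tau'$ through $\sigma$, then by (ii) some far root of $\tau'$ involves $\sigma$. So $\tau''$ is good by (iii). To find one good vertex, take distinct facets $\sigma_1,\sigma_2,\sigma_3$ of $\tau$ with $\sigma_2$ adjacent to the other two. For roots $r,r'$ of $\tau$ one has $s_{\tau,r}s_{\tau,r'}=t(\ev_\tau,r-r')$. Hence $\delta_{\tau,\sigma_1}-\delta_{\tau,\sigma_3}\in M_\tau$, and by (iii) any vertex containing $\sigma_1$ is good. By Step 1 all vertices are good, so all far roots lie in $M_\tau$.

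\emph{Step 3.} By (ii), the far facets of a vertex are connected under adjacency. By Steps 1 and 2, the classes $\sigma^*$ of all far cells are therefore equal, up to sign, to one element $y$ of $M/M_\tau$. Choose $i_0$ with $\tau\cap A_{i_0}=\{e\}$. Take a vertex $\tau'$ which is a simplex and meets $A_{i_0}$ in a single element outside $Ge$. No face of $\tau'$ lies in a translate of $\tau$. Three facets of $\tau'$ are pairwise adjacent, and the identity
\[
(\delta_1+\delta_2)+(\delta_1+\delta_3)-(\delta_2+\delta_3)=2\delta_1
\]
between their roots shows that $2y=0$. If $\rho$ is an $(n-1)$-dimensional face of $\tau'$, the relation $\partial\rho^*=0$ in $M$ involves $\#A-(N-1)$ cells, all of them far. This number is odd, since $d$ and $N$ are even. Hence $y=0$.

\emph{Step 4.} It remains to see that the classes of far cells span $\ker\ev_\tau$ over $\Z_p$. This kernel is spanned by those classes and by the elements $\delta_{g\tau,\sigma}-\delta_{g\tau,\sigma'}$ for adjacent facets $\sigma,\sigma'$ of $g\tau$. By (i), the relation $\partial(\sigma\cap\sigma')^*=0$ expresses such a difference in terms of far cells.
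\end{proof}

Fix an $(n+1)$-cell $\tau_0$ with a facet $\sigma_0$. Let $E$ be the elementary group of the pair $\lambda_0=\ev_{\tau_0}$, $v_0=\delta_{\tau_0,\sigma_0}$.

\begin{cor}\label{cor:E}
The group $\cW$ contains $E$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:trans}, $\cW$ contains every $t(\lambda_0,x)$. It also contains $t(\ev_\tau,v_0)$ whenever $\tau$ has no facet in $G\sigma_0$. It suffices to show that these $\ev_\tau$ span the annihilator of $v_0$ over $\Z_p$. By (\ref{eq:free}), an $(n+1)$-cell has at most one facet in $G\sigma_0$. So the annihilator is spanned by these $\ev_\tau$ and by the differences
\[
[\tau':g\sigma_0]\,\ev_{\tau'}-[\tau'':g\sigma_0]\,\ev_{\tau''},
\]
where $\tau'\ne\tau''$ both contain $g\sigma_0$. The signed sum of the $\ev_\tau$ over the facets of the $(n+2)$-cell $\tau'\cup\tau''$ is zero. This expresses the difference in terms of the remaining facets, and none of those has a facet in $G\sigma_0$.
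\end{proof}

\subsection{Proof of Proposition \ref{prop:mono}}

Let $\cU'\subset\cU$ be the dense open set where $X_f$ is smooth and the action is free. Since $\cU$ is normal, $\pi_1(\cU')$ also has image $\cW$. Let $\widetilde{\cU}\to\cU'$ be the connected Galois cover whose group is the image of $\cW$ modulo $p^m$.

The automorphism $\phi$ acts on $W$, and hence on $\PP$, $\cS$, $\cU'$ and the universal family, by automorphisms of finite order defined over $\Fp$. Composing them with the standard $q$-Frobenius gives forms of these schemes over $k$. The fibres at the $k$-points of the form of $\cU'$ belong to $\cX_n(k)$.

The elements of the arithmetic fundamental group which lie over the geometric Frobenius of $k$ act on $M$ through one coset of $\cW$. Each element of this coset, taken modulo $p^m$, defines a $k$-form of $\widetilde{\cU}$. A $k$-point of that form gives a $k$-point of $\cU'$ whose Frobenius, transported along a suitable path, is the given element modulo $p^m$. By the trace formula and \cite{WeilII}, the number of such points is $q^s+O(q^{s-1/2})$, where $s=\dim\cS$. The implied constant depends only on the $\ell$-adic Betti numbers of the irreducible $\K$-variety $\widetilde{\cU}$, and so not on $k$. For large $k$, every element of the coset therefore occurs modulo $p^m$.

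Let $\Phi_k$ be the Frobenius of one $k$-point of $\cU'$. It is admissible by Lemma \ref{lem:two}, and the coset contains $\Phi_kE$ by Corollary \ref{cor:E}. \qed

\subsection{Proof of Proposition \ref{prop:real}}

We use standard facts about a semilocal ring $\mathcal R$ \cite{Bass}. If $\mathcal Rx+\mathcal Ry=\mathcal R$, then $x+\mathcal Ry$ contains a unit. The subgroup $E_r(\mathcal R)$ generated by elementary matrices is normal in $\GL_r(\mathcal R)$, and $\GL_r(\mathcal R)=\GL_1(\mathcal R)E_r(\mathcal R)$. Modulo $E_r(\mathcal R)$, a diagonal matrix is determined by the product of its entries.

\begin{lemma}\label{lem:gauss}
Let $M=M'\oplus\Lambda^r$ be a lattice, where $M'$ is generated by $r$ elements. Let $E$ be the elementary group of the last coordinate and the last basis vector. Then block diagonal automorphisms normalize $E$. If $\alpha\in\mathrm{Aut}_\Lambda(M)$ and $\alpha-1$ factors through a projective module, then $\alpha\in\mathrm{diag}(1,\dots,1,u)E$ for some $u\in\GL_1(\Lambda)$.
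\end{lemma}

\begin{proof}
If $\lambda(x)=\lambda(v_0)=\lambda_0(x)=0$, the commutator of $t(\lambda_0,x)$ and $t(\lambda,v_0)$ is $t(\lambda,x)$. So $E$ is generated by $E_r(\Lambda)$ and the block unitriangular matrices for $M'\oplus\Lambda^r$. This gives the first assertion.

Write $\alpha=(\alpha_{ij})$ and $\alpha^{-1}=(\beta_{ij})$ in blocks. Since $\beta_{21}\alpha_{12}+\beta_{22}\alpha_{22}=1$, some $\alpha_{22}+z\beta_{21}\alpha_{12}$ is invertible. So block row and column operations, which are multiplications by elements of $E$, bring $\alpha$ to the form $\alpha'\oplus\alpha''$. The map $\alpha'-1$ still factors through a projective module. Hence $\alpha'=1+xy$, where $x:\Lambda^r\to M'$ is a surjection. Block operations reduce the matrix $\left(\begin{smallmatrix}1&x\\-y&1\end{smallmatrix}\right)$ both to $(1+xy)\oplus1$ and to $1\oplus(1+yx)$. Therefore $\alpha\in\GL_r(\Lambda)E=\GL_1(\Lambda)E$.
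\end{proof}

Let $M$ be one of the lattices of Proposition \ref{prop:mono}. Apply Schanuel's lemma to the duals of the sequences (\ref{eq:type}) for $M_0$ and $M$. Since the sequence for $M$ has free terms, there is a projective lattice $Q_0$, independent of $M$, such that $M$ and $M_0\oplus Q_0$ agree up to free summands. If the rank of $M$ is large, Krull--Schmidt gives
\[
M=M_0\oplus Q,\qquad Q=Q_0\oplus\Lambda^r,
\]
with $r$ as large as we wish. Applying Krull--Schmidt to $\ker\lambda_0$, we may take $\lambda_0$ and $v_0$ to be the last coordinate and the last basis vector.

Choose $Q_0'$ with $Q_0\oplus Q_0'\cong\Lambda^t$. The lattices $M$, $M_0$ and $\Lambda$ have $\phi$-automorphisms. By Krull--Schmidt, $Q_0$ and $Q_0'$ therefore have $\phi$-automorphisms $\psi$ and $\psi'$. Enlarge $\Sigma$ so that it contains the eigenvalues of all $\Fp$-linear automorphisms of $Q_0/p$, $Q_0'/p$ and $\Lambda/p$.

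For $r$ large we can choose positive integers $a_\nu,b_\nu,c_\nu$, for $\nu=1,2$, such that:
\begin{itemize}
\item $r=ta_\nu+b_\nu+c_\nu$, and $c_\nu$ is prime to $p\cdot\#(\Lambda/p)^*$;
\item each of $a_1,a_1+1,b_1,c_1$ differs by at least $\#\Sigma$ from each of $a_2,a_2+1,b_2,c_2$.
\end{itemize}
It is enough to take $a_1\ll c_1\ll a_2\ll c_2\ll r$. We fix such an $M$, with $M_0\oplus Q_0$ generated by $r$ elements, and take $k$ large enough for Proposition \ref{prop:mono}.

For $s\ge1$ let $B_s\in\GL_s(\Z_p)$ be a matrix whose eigenvalues modulo $p$ have order $p^s-1$. Write
\[
Q=Q_0^{\,a_\nu+1}\oplus (Q_0')^{a_\nu}\oplus\Lambda^{b_\nu}\oplus\Lambda^{c_\nu},
\]
the last summand being spanned by the last $c_\nu$ basis vectors. For $u\in\GL_1(\Lambda)$ put
\[
\Psi_\nu(u)=(\psi\otimes B_{a_\nu+1})\oplus(\psi'\otimes B_{a_\nu})\oplus(\phi\otimes B_{b_\nu})\oplus(\phi u\otimes B_{c_\nu}).
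\]
Both $\Phi_0\oplus\Psi_\nu(1)$ and $\Phi_k$ are admissible. So $\alpha=(\Phi_0\oplus\Psi_\nu(1))^{-1}\Phi_k$ fixes $\gamma$, and $\alpha-1$ factors through a projective module. Lemma \ref{lem:gauss} gives $\alpha\in\mathrm{diag}(1,\dots,1,u)E$. By the choice of $c_\nu$, the element $u$ has a $c_\nu$-th root $u_\nu$ in the profinite group $\GL_1(\Lambda)$. With $\Psi_\nu=\Psi_\nu(u_\nu)$ we obtain $\Phi_0\oplus\Psi_\nu\in\Phi_kE$. Proposition \ref{prop:mono} now provides $X_\nu$ satisfying (a).

Modulo $p$, each eigenvalue of $\Psi_\nu$ is an element of $\Sigma$ times an element of order $p^s-1$, with $s\in\{a_\nu,a_\nu+1,b_\nu,c_\nu\}$. Suppose that elements of orders $p^s-1$ and $p^{s'}-1$, with $s\le s'$, have their ratio in $\Sigma$. Then $p^{s'}-1\le\#\Sigma\cdot(p^s-1)$, so $s'-s<\#\Sigma$. Our choices exclude this, which proves (b). \qed

\section{Examples}

We begin with a non-cyclic group, for which the two main theorems give different lists of zeros.

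\begin{Example}
Let $p$ be odd, $G=(\Z/p)^2$ and $n=2$. Let $\alpha_1,\alpha_2$ be the eigenvalues of $\phi_*$ on $H=H^1(G,\Fp)$. They need not lie in $k$. One has $H^2(G,\Fp)\cong H\oplus\bigwedge^2H$ and $H^3(G,\Z_p)\cong\bigwedge^2H$. Hence
\[
D(\Fp,T)=(1-\alpha_1T)(1-\alpha_2T)(1-\alpha_1\alpha_2T),\qquad\mathfrak f=(p,\,1-\alpha_1\alpha_2T).
\]
Exactly three eigenvalues of Frobenius on $H^2(\O_{Y_0})$ are forced. Of these, only $\alpha_1\alpha_2$ is forced to be the reduction of a unit root of weight $2$.
\end{Example}

\begin{Example}
Let $G$ be a cyclic $p$-group with generator $g$, let $\phi=1$, and let $n$ be even. Then $\Omega=\Lambda/\Z_p\Tr$, so the forced factor of $\det(1-TF\mid H^n(\O_{X_0}))$ is $(1-T)^{\#G-1}$, where \cite{CCET} gives $1-T$. Multiplication by $g$ is an admissible automorphism of $\Omega$, and $\det(1-g\mid\Omega)=\#G$. Apply Proposition \ref{prop:real} to it with $p^m>\#G$. One of the $\Psi_\nu$ has no eigenvalue $1$ modulo $p$, and for the corresponding variety $U(X_0,1)$ is $\#G$ times a unit. So the modulus in Corollary \ref{cor:cyclic}(b) cannot be increased in general.
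\end{Example}

Finally, the factor of Theorem \ref{thm:core} can be the whole $L$-polynomial in arbitrarily many degrees.

\begin{Example}
Let $X_0$ be an ordinary abelian variety, and let $G=X[p](\K)$ act by translations. The injection $H^1(G,\K)\to H^1(\O_Y)$ is bijective, since both spaces have dimension $\dim X$. As $H^*(\O_Y)$ is generated in degree one, $H^*(G,\K)\to H^*(G,K)$ is surjective. This map factors through $H^*(G,K_0)$, so the complement of the core has no $G$-cohomology. Since $G$ is a $p$-group, the complement is zero. Thus $K=K_0$, and $P_i(X,V,T)=D_i(K_0,V,T)$ for all $i$ and $V$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{Borne} N. Borne, A relative Shafarevich theorem, Math. Z. 248 (2004), 351--367.

\bibitem{CEZ} B. Cais, J. Ellenberg and D. Zureick-Brown, Random Dieudonn\'e modules, random $p$-divisible groups, and random curves over finite fields, J. Inst. Math. Jussieu 12 (2013), 651--676.

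\bibitem{CU} B. Cais and D. Ulmer, $p$-torsion for unramified Artin--Schreier covers of curves, arXiv:2307.16346.

\bibitem{CCET} Ph. Cassou-Nogu\`es, T. Chinburg, B. Erez and M. J. Taylor, Derived category invariants and $L$-series, arXiv:1301.7663.

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{WeilII} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{Ek} T. Ekedahl, The action of monodromy on torsion points of Jacobians, in \emph{Arithmetic algebraic geometry (Texel, 1989)}, Progr. Math. 89, Birkh\"auser, 1991, 41--49.

\bibitem{GL} F. Grunewald and A. Lubotzky, Linear representations of the automorphism group of a free group, Geom. Funct. Anal. 18 (2009), 1564--1608.

\bibitem{Ill} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 501--661.

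\bibitem{Katz} N. Katz, Une formule de congruence pour la fonction $\zeta$, SGA 7 II, Expos\'e XXII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{KM} N. Katz and W. Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, Invent. Math. 23 (1974), 73--77.

\bibitem{Kob} N. Koblitz, $p$-adic variation of the zeta-function over families of varieties defined over finite fields, Compositio Math. 31 (1975), 119--218.

\bibitem{Nak} S. Nakajima, On Galois module structure of the cohomology groups of an algebraic variety, Invent. Math. 75 (1984), 1--8.

\bibitem{Serre} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, in \emph{Symposium internacional de topolog\'ia algebraica}, Mexico City, 1958, 24--53.

\bibitem{Stalder} N. Stalder, On $p$-rank representations, J. Algebra 280 (2004), 825--841.

\end{thebibliography}

\end{document}
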